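# A short proof that belief propagation converges to the MMSE multiuser detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari, Prabhakar and Tse showed that Gaussian belief propagation for a CDMA system with random binary signatures converges, with high probability, to the exact MMSE estimate. Their argument uses a trace estimate for a non-backtracking matrix, whose proof is omitted, and a general correctness theorem for Gaussian belief propagation. We give a complete proof in about two pages, using only elementary linear algebra and Markov's inequality. It covers every load and every positive noise variance. It also gives an exponentially small failure probability and the exact convergence threshold for each signature matrix.

## 1. Introduction

### The theorem

There are $K$ users, indexed by $i,k$, and $N$ chips, indexed by $a,b$. Let $X\in\{\pm1\}^{N\times K}$ and $S=X/\sqrt N$. The receiver observes $y=S\xi+\eta$, where $\xi\sim\mathcal N(0,I_K)$ and $\eta\sim\mathcal N(0,\sigma^2I_N)$ are independent and $\sigma>0$. The conditional mean of $\xi$, or MMSE estimate, is
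$$\hat x=(\sigma^2I+S^{\mathsf T}S)^{-1}S^{\mathsf T}y .$$

Belief propagation (BP) is the iteration
$$\hat\lambda^t_{a\to i}=\sigma^2+\sum_{k\ne i}\frac{S_{ak}^2}{\lambda^t_{k\to a}},\qquad
\lambda^{t+1}_{i\to a}=1+\sum_{b\ne a}\frac{S_{bi}^2}{\hat\lambda^t_{b\to i}},\tag{1}$$
$$\hat\gamma^t_{a\to i}=y_a-\sum_{k\ne i}\frac{S_{ak}\,\gamma^t_{k\to a}}{\lambda^t_{k\to a}},\qquad
\gamma^{t+1}_{i\to a}=\sum_{b\ne a}\frac{S_{bi}\,\hat\gamma^t_{b\to i}}{\hat\lambda^t_{b\to i}},\tag{2}$$
started from $\lambda^0_{i\to a}=1$. The standard initial value of $\gamma^0$ is zero. The outputs $L_i^{t+1}$ and $G_i^{t+1}$ are given by the formulas for $\lambda^{t+1}_{i\to a}$ and $\gamma^{t+1}_{i\to a}$, respectively, with the term $b=a$ included.

**Theorem 1.** *Fix $\alpha,\sigma>0$, let $K/N\to\alpha$, and let the entries of $X$ be independent uniform signs. There is $c=c(\alpha,\sigma)>0$ such that, for all large $N$, the following holds with probability at least $1-e^{-cN}$. For every $y\in\mathbb R^N$, every initial value $\gamma^0$ and every $i$, the limits $L_i^\infty=\lim_tL_i^t$ and $G_i^\infty=\lim_tG_i^t$ exist, and*
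$$G_i^\infty/L_i^\infty=\hat x_i .$$

This contains the main theorem of Montanari, Prabhakar and Tse [1, Theorem 1], where the failure probability is $O(N^{-a})$ for every $a>0$.

### Previous work

The only earlier proof I know is the one sketched in [1]. It has three main parts.

1. It bounds $\mathbb E\operatorname{tr}[(\Omega^t)^{\mathsf T}\Omega^t]$ for an $NK\times NK$ non-backtracking matrix $\Omega$, with $t$ growing with $N$. The proof of this bound [1, Lemma 2] is omitted.
2. It deduces a bound on the spectral radius of $\Omega$, and hence convergence.
3. It identifies the limit using the theorems of Weiss and Freeman [2] and Rusmevichientong and Van Roy [3].

One could replace the trace bound by the Ihara–Bass formula [4] together with a sharp tail bound for $\|X\|$. That would move the work into those results. The limit of $\|S\|$ is due to Geman [5] and Yin, Bai and Krishnaiah [6]; see [7] for non-asymptotic bounds.

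Later convergence results concern other regimes or other algorithms. The diagonal-dominance condition of Bickson et al. [8] fails at the present scaling. Liu et al. [9] analyse modified iterations with $K<N$. The closest result is that of Rangan, Schniter, Fletcher and Sarkar [10, Theorem 2], for *approximate* message passing with step sizes frozen at their limits. For sign matrices and no damping, their condition for convergence at all noise levels is $\|X\|^2<2(N+K)$.

### What is new

The contribution is the proof in Sections 2 and 3, which uses none of the results above.

- **Correctness follows by substitution.** We write down a trajectory of BP whose estimate equals $\hat x$ at every time. This replaces [2, 3].
- **Convergence reduces to a quadratic equation.** The rescaled output error satisfies an exact recurrence in $\mathbb R^K$ with constant coefficients. The matrix $\Omega$ is never needed.
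- **The probabilistic estimate reduces to two row sums.** No classification of walks or concentration inequality is needed.

The argument also gives a necessary and sufficient condition for convergence of exact BP, namely (3) below. This condition appears to be new.

Two ideas are borrowed. Step 3 below is a form of the classical recurrence for non-backtracking walks. Berthier, Bach and Gaillard [11] similarly interpret message passing for averaging on regular graphs as a polynomial iteration. Lemma 3 is an elementary instance of the Fock-space method, which represents moments by a deterministic operator and splits it into creation and annihilation parts. This method is developed for norm bounds by Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [12]; see also [13, 14]. I claim no novelty for that method or for the asymptotic norm bound.

Section 4 is not needed for Theorem 1. It proves that (3) is necessary, and it proves the companion result of [1] on variances.

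## 2. A deterministic criterion

Throughout, $\|\cdot\|$ denotes the operator norm, and
$$p=\frac{N-1}{N},\qquad q=\frac{K-1}{N}.$$

**Proposition 2.** *Suppose the sign matrix $X$ satisfies*
$$\|X\|^2<N\sigma^2+2(N+K-2),\quad\text{that is,}\quad \|S\|^2<\sigma^2+2(p+q).\tag{3}$$
*Then, for all $y$ and $\gamma^0$, the outputs $L_i^t$ and $G_i^t$ converge and $G_i^\infty/L_i^\infty=\hat x_i$.*

**Proof.**

**Step 1: the scalars.** Since $S_{ai}^2=1/N$, the quantities in (1) depend only on $t$:
$$\lambda_0=1,\qquad \hat\lambda_t=\sigma^2+\frac q{\lambda_t},\qquad \lambda_{t+1}=1+\frac p{\hat\lambda_t},\qquad L^{t+1}=1+\frac1{\hat\lambda_t}.$$
The map $\lambda_t\mapsto\lambda_{t+1}$ is nondecreasing, with values in $[1,1+p/\sigma^2]$. So the sequence $\lambda_t$ is nondecreasing and has a limit $\lambda$. Hence $\hat\lambda_t\to\hat\lambda>0$ and $L^t\to1+1/\hat\lambda$.

Put $r=\lambda\hat\lambda$. The limiting equations give $r-p=\hat\lambda$ and $r-q=\sigma^2\lambda$. Thus $r>\max(p,q)$ and $(r-p)(r-q)=\sigma^2r$, so
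$$r>\sqrt{pq},\qquad r+\frac{pq}{r}=\sigma^2+p+q.\tag{4}$$

**Step 2: a trajectory that is always correct.** Write $x=\hat x$ and $w=(y-Sx)/\sigma^2$. The definition of $\hat x$ says that $x=S^{\mathsf T}w$. The messages
$$\gamma^t_{i\to a}=\lambda_tx_i-S_{ai}w_a,\qquad \hat\gamma^t_{a\to i}=\hat\lambda_tw_a+S_{ai}x_i\tag{5}$$
solve (2) for all $t\ge0$, because
$$y_a-\frac1{\lambda_t}\sum_{k\ne i}S_{ak}(\lambda_tx_k-S_{ak}w_a)=\Big(\sigma^2+\frac q{\lambda_t}\Big)w_a+S_{ai}x_i,$$
$$\frac1{\hat\lambda_t}\sum_{b\ne a}S_{bi}(\hat\lambda_tw_b+S_{bi}x_i)=\Big(1+\frac p{\hat\lambda_t}\Big)x_i-S_{ai}w_a .$$
Including $b=a$ in the last sum shows that this trajectory has output $G^{t+1}=L^{t+1}x$.

Any other trajectory differs from (5) by a solution of (2) with $y=0$. It therefore suffices to prove that $G^t\to0$ when $y=0$, for arbitrary $\gamma^0$.

**Step 3: a recurrence for the output.** Let $y=0$. Remove the scalars by setting
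$$\pi_t=\prod_{j=0}^{t-1}(-\lambda_j\hat\lambda_j),\qquad u^t_{ai}=\pi_t\gamma^t_{i\to a},\qquad v^t_{ai}=-\pi_t\lambda_t\hat\gamma^t_{a\to i}.$$
Define the full sums
$$V^t_a=\sum_kS_{ak}u^t_{ak},\qquad U^{t+1}_i=\sum_bS_{bi}v^t_{bi}=\pi_{t+1}G^{t+1}_i .$$
Then (2) reads
$$v^t_{ai}=V^t_a-S_{ai}u^t_{ai},\qquad u^{t+1}_{ai}=U^{t+1}_i-S_{ai}v^t_{ai}.\tag{6}$$
Summing these equations over $i$ and over $a$, respectively, gives
$$\sum_iv^t_{ai}=(K-1)V^t_a,\qquad \sum_au^{t+1}_{ai}=(N-1)U^{t+1}_i .$$
Now substitute (6) into the full sums and use $S_{ai}^2=1/N$. For $t\ge1$ we obtain
$$U^{t+1}=S^{\mathsf T}V^t-pU^t,\qquad V^t=SU^t-qV^{t-1}.\tag{7}$$
Multiply the second equation by $S^{\mathsf T}$ and use the first to eliminate $V$. For $t\ge2$,
$$U^{t+1}=\big(S^{\mathsf T}S-(p+q)I\big)U^t-pq\,U^{t-1}.\tag{8}$$

**Step 4: the characteristic roots.** On an eigenspace of $S^{\mathsf T}S$ with eigenvalue $\mu\ge0$, the characteristic equation of (8) is
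$$z^2-\tau z+pq=0,\qquad \tau=\mu-p-q.\tag{9}$$
By (3) and (4), $|\tau|<\sigma^2+p+q=r+pq/r$.

A nonreal root has modulus $\sqrt{pq}<r$. A real root with $|z|\ge r$ would give
$$|\tau|=|z|+\frac{pq}{|z|}\ge r+\frac{pq}r,$$
since $s+pq/s$ increases for $s>\sqrt{pq}$. So every root has modulus less than $r$.

It follows that $U^t=O(\rho^t)$ for some $0<\rho<r$. Since $|\pi_t|^{1/t}\to r$, we conclude that $G^t=U^t/\pi_t\to0$. ∎

## 3. Random signatures satisfy the criterion

**Lemma 3.** *If $X$ is an $N\times K$ matrix of independent uniform signs, then for every integer $m\ge1$,*
$$\mathbb E\|X\|^{2m}\le K\big(\sqrt{N+m}+\sqrt{K+m}\big)^{2m}.$$

**Proof.** Regard the pairs $ai$ as edges of the complete bipartite graph on chips and users. Let $F,F'$ range over sets of at most $m$ edges. Define a $0$–$1$ matrix $T$, with rows $(a,F')$ and columns $(i,F)$, by
$$T_{(a,F'),(i,F)}=1\iff F\mathbin{\triangle}F'=\{ai\}.$$

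Expanding the matrix product shows that $\mathbb E[(X^{\mathsf T}X)^m]_{ii}$ counts the closed walks of length $2m$ from $i$ that use every edge an even number of times. Along such a walk, record the set of edges used an odd number of times so far. This set starts and ends empty and changes by one edge at each step, so it never has more than $m$ edges.

These walks therefore correspond bijectively to the closed walks of length $2m$ from $(i,\varnothing)$ in the bipartite graph defined by $T$. Hence
$$\mathbb E\|X\|^{2m}\le\mathbb E\operatorname{tr}\big[(X^{\mathsf T}X)^m\big]=\sum_i\big[(T^{\mathsf T}T)^m\big]_{(i,\varnothing),(i,\varnothing)}\le K\|T\|^{2m}.$$

Write $T=A+B$, where $A$ keeps the entries with $F\subset F'$ and $B$ keeps those with $F'\subset F$. The sum of row $(i,F)$ of $A^{\mathsf T}A$ is at most the number of ways to add an edge $ai$ to $F$ and then delete an edge $ak$. There are two cases.

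- If $k=i$, there are at most $N$ choices of $a$.
- If $k\ne i$, then $ak\in F$, so there are at most $m$ choices of the pair $(a,k)$.

Every eigenvalue of a nonnegative matrix is bounded in modulus by its largest row sum. Thus $\|A\|^2\le N+m$. The same count for $BB^{\mathsf T}$, with users and chips exchanged, gives $\|B\|^2\le K+m$. Finally, $\|T\|\le\|A\|+\|B\|$. ∎

**Proof of Theorem 1.** Take $m=\lfloor N\sigma^2/8\rfloor$. Since $(\sqrt{N+m}+\sqrt{K+m})^2\le2N+2K+4m$, Lemma 3 and Markov's inequality give
$$\mathbb P\big(\text{(3) fails}\big)\le K\left(\frac{2N+2K+N\sigma^2/2}{2N+2K+N\sigma^2-4}\right)^{m}.$$
The fraction tends to $(2+2\alpha+\sigma^2/2)/(2+2\alpha+\sigma^2)<1$, and $m$ grows linearly in $N$. So the probability is at most $e^{-cN}$ for some $c(\alpha,\sigma)>0$ and all large $N$. Condition (3) does not involve $y$ or $\gamma^0$, and Proposition 2 completes the proof. ∎

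## 4. Complements

### The criterion is exact

**Proposition 4.** *Let $N\ge2$. If (3) fails, there is a vector $y$ for which $G^t$, started from $\gamma^0=0$, does not converge.*

**Proof.** Let $x$ be a unit eigenvector of $S^{\mathsf T}S$ with eigenvalue $\mu=\|S\|^2$. Put $w=Sx/\mu$ and $y=Sx+\sigma^2w$. Then $S^{\mathsf T}w=x$, so $\hat x=x$.

Apply Step 3 to the actual trajectory minus (5). This gives
$$U^t=\pi_t(G^t-L^tx)\quad(t\ge1),\qquad u^0_{ai}=-x_i+S_{ai}w_a .$$
Set $U^0=-x$. Then $\sum_au^0_{ai}=(N-1)U_i^0$, so the first identity in (7) holds at $t=0$, and (8) holds for all $t\ge1$. Since $V^0=-Sx+(K/N)w$, we get $U^1=-(\tau-1/N)x$.

As (3) fails, $\tau\ge r+pq/r$. The roots of (9) are therefore real and satisfy $z_1\ge r>z_2\ge0$. Solving the recurrence gives
$$U^t=-(c_1z_1^t+c_2z_2^t)\,x,\qquad c_1=\frac{z_1-1/N}{z_1-z_2}.$$
Here $c_1>0$, because $z_1\ge r>p\ge1/N$. Also $\lambda_j\hat\lambda_j=\sigma^2\lambda_j+q\le r$, so $|\pi_t|\le r^t$.

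Thus the coefficient of $x$ in $G^t-L^tx=U^t/\pi_t$ eventually alternates in sign and stays bounded away from zero. Since $L^t$ converges, $G^t$ does not. ∎

In particular, the theorem of [1] at $\alpha=1$, taken for all $\sigma>0$, implies the sharp bound $\|S\|\le2+o(1)$ in probability. A norm estimate with the sharp constant, such as Lemma 3, is therefore implicit in any proof.

### The variances

The second theorem of [1] states that the quantity $D$ below tends to zero in probability. For completeness, we prove it by the standard leave-one-out argument (compare [15]).

**Proposition 5.** *In the setting of Theorem 1, let $1/L_i$ be the true conditional variance of $\xi_i$, and let $D=\frac1K\sum_i(1/L_i^\infty-1/L_i)^2$. Then $\mathbb ED=O(1/N)$.*

**Proof.** Write $Y\approx Z$ when $\mathbb E(Y-Z)^2=O(1/N)$, uniformly in $i$. Let $s_i$ be column $i$ of $S$, and put
$$R=(\sigma^2I+SS^{\mathsf T})^{-1},\qquad R_i=(\sigma^2I+SS^{\mathsf T}-s_is_i^{\mathsf T})^{-1},$$
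$$\beta_i=s_i^{\mathsf T}R_is_i,\qquad \beta=\frac{\operatorname{tr}R}N .$$
The conditional covariance of $\xi$ is $I-S^{\mathsf T}RS$. The identity $R=R_i-R_is_is_i^{\mathsf T}R_i/(1+\beta_i)$ gives
$$s_i^{\mathsf T}Rs_i=\frac{\beta_i}{1+\beta_i},\qquad L_i=1+\beta_i,\qquad 0\le\operatorname{tr}R_i-\operatorname{tr}R\le\sigma^{-2}.$$

The column $s_i$ is independent of $R_i$. Given $R_i$, the variable $\beta_i$ therefore has mean $\operatorname{tr}R_i/N$ and variance
$$\frac2{N^2}\sum_{a\ne b}(R_i)_{ab}^2\le\frac2{N\sigma^4}.$$
Hence $\beta_i\approx\beta$.

Let $h(s)=\sigma^2s+\frac KN\frac s{1+s}$. Taking the trace of $I=\sigma^2R+RSS^{\mathsf T}$ gives
$$1=\sigma^2\beta+\frac1N\sum_i\frac{\beta_i}{1+\beta_i}\approx h(\beta).$$
By Step 1, which does not use (3), the number $\ell=L_i^\infty-1=1/\hat\lambda\le\sigma^{-2}$ satisfies
$$1=\sigma^2\ell+\frac{q\ell}{1+p\ell}=h(\ell)+O(1/N).$$
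Since $h'\ge\sigma^2$ on $[0,\infty)$, we get $\beta\approx\ell$, and so $L_i\approx L_i^\infty$. Both are at least $1$, so $1/L_i\approx1/L_i^\infty$. Averaging over $i$ finishes the proof. ∎

## References

1. A. Montanari, B. Prabhakar and D. Tse, *Belief propagation based multi-user detection*, Proc. 43rd Allerton Conference, 2005. arXiv:cs/0510044.
2. Y. Weiss and W. T. Freeman, *Correctness of belief propagation in Gaussian graphical models of arbitrary topology*, Neural Computation 13 (2001), 2173–2200.
3. P. Rusmevichientong and B. Van Roy, *An analysis of belief propagation on the turbo decoding graph with Gaussian densities*, IEEE Trans. Inform. Theory 47 (2001), 745–765.
4. H. Bass, *The Ihara–Selberg zeta function of a tree lattice*, Internat. J. Math. 3 (1992), 717–797.
5. S. Geman, *A limit theorem for the norm of random matrices*, Ann. Probab. 8 (1980), 252–261.
6. Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah, *On the limit of the largest eigenvalue of the large dimensional sample covariance matrix*, Probab. Theory Related Fields 78 (1988), 509–521.
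7. A. S. Bandeira and R. van Handel, *Sharp nonasymptotic bounds on the norm of random matrices with independent entries*, Ann. Probab. 44 (2016). arXiv:1408.6185.
8. D. Bickson, D. Dolev, O. Shental, P. H. Siegel and J. K. Wolf, *Gaussian belief propagation based multiuser detection*, Proc. IEEE ISIT, 2008. arXiv:0810.1729.
9. L. Liu, C. Yuen, Y. L. Guan, Y. Li and Y. Su, *Convergence analysis and assurance for Gaussian message passing iterative detector in massive MU-MIMO systems*. arXiv:1606.06408.
10. S. Rangan, P. Schniter, A. K. Fletcher and S. Sarkar, *On the convergence of approximate message passing with arbitrary matrices*. arXiv:1402.3210.
11. R. Berthier, F. Bach and P. Gaillard, *Accelerated gossip in networks of given dimension using Jacobi polynomial iterations*. arXiv:1805.08531.
12. A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang, *Matrix concentration and equivalent operators on Fock spaces*. arXiv:2610.01982.
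13. A. Basu, P. K. Kothari and S. Midha, *Sharp bounds on ground state energy of the SYK model*. arXiv:2607.27185.
14. D. Heidary, *SparseStack is an optimal oblivious subspace embedding*. arXiv:2609.02978.
15. D. Tse and S. Hanly, *Linear multiuser receivers: effective interference, effective bandwidth and user capacity*, IEEE Trans. Inform. Theory 45 (1999), 641–657.
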